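\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\lp}{\mathrm{lp}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}

\title{Weighted Metric $r$-Dominating Set Problem\\ via Repeated Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a graph with edge lengths and vertex weights, the \emph{vertex-weighted
metric $r$-dominating set problem} asks for a lightest set of vertices whose
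radius-$r$ balls cover the graph. Browne and Chang [SoCG 2026] gave a
polynomial-time $O(1)$-approximation for planar graphs, with $r$ part of the
input. They bound the shallow cell complexity of the balls and then invoke
quasi-uniform sampling.

We give a short, self-contained proof that uses neither tool. The algorithm
solves the linear relaxation, buys a sample of the solution, and starts over on
the vertices left uncovered. Its analysis has two steps:
\begin{enumerate}
\item Given $k$ families of balls, consider for each pair of families the
vertices covered by that pair and by no other family. These $\binom k2$ vertex
sets have covers whose weights add up to at most three times the total weight
of the families.
\item When the families are independent samples, all pairs look alike. It
follows that a constant number of samples halves the value of the relaxation in
expectation.
\end{enumerate}
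The algorithm is deterministic and has ratio $216$. A different choice of
parameters gives $24+\e$, and the proof extends to minor-free graphs.
\end{abstract}

\section{Introduction}

A \emph{fractional cover} of a set system puts nonnegative mass on the sets so
that every element receives mass at least one. A cheapest fractional cover can
be found by linear programming, and sampling the sets according to their mass
covers any given element with constant probability. The difficulty in rounding
lies in the elements that the sample misses. We show that for distance balls in
a planar graph these elements can be handled by doing the same thing again.

\paragraph{Covering by distance balls.}
An \emph{$r$-dominating set} of a graph is a set of vertices whose balls of
radius $r$ cover all the vertices. Finding a smallest one is a set cover
problem, so the greedy algorithm gives a logarithmic approximation. For planar
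graphs with unit edge lengths and constant $r$, the layering technique of
Baker~\cite{Baker} gives an approximation scheme.

\paragraph{Unbounded radius and vertex weights.}
Layering no longer helps when the edges have arbitrary lengths and $r$ is part
of the input. Local search still works if all vertices cost the
same~\cite{Le}. Other approximation schemes allow the radius to grow to
$(1+\e)r$, and some of these handle vertex weights~\cite{EKM,FKS,FL}. Browne
and Chang~\cite{BC}, answering a question of Filtser and Le~\cite{FL}, obtained
a constant factor with arbitrary weights and no increase in the radius.

\paragraph{Our contribution.}
We give an elementary proof of their theorem, with an explicit constant.

\begin{theorem}\label{thm:main}
Let $G$ be a planar graph with nonnegative edge lengths and positive vertex
weights, and let the radius $r\ge 0$ be part of the input. A deterministic
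polynomial-time algorithm finds an $r$-dominating set of $G$ whose weight is at
most $216$ times the optimum.
\end{theorem}

The proof relies on three textbook facts. Every simple minor of a planar graph
has at most three times as many edges as vertices. Linear programs with
rational data can be solved in polynomial time. For every integer $N\ge1$ there
is a prime in $(N,2N]$.

\subsection{Techniques}

The proof in~\cite{BC} has three parts. First, a Voronoi diagram is contracted
to a planar \emph{support graph} for the balls. Next, a topological argument
encodes each cell of the ball system by three balls, counts the cells of depth
three, and deduces a bound on the shallow cell complexity. Finally, this bound
is passed to the quasi-uniform sampling theorem of Varadarajan~\cite{Var} and
Chan, Grant, K\"onemann, and Sharpe~\cite{CGKS}. We keep the first part, which
is short and which we prove again. The other two are there to meet the
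following challenges.

\paragraph{Challenge 1: Weights.}
Planarity bounds the number of edges in the support, whereas we need to bound a
weight. Suppose a vertex is covered by two families of balls and by nothing
else. Then it lies in \emph{both} ends of some support edge that joins the two
families, so we may keep the lighter end. In a planar graph the lighter ends of
all the edges weigh at most three times as much as the nodes. This gives our
exchange inequality (Theorem~\ref{thm:exchange}), and it is the only use of
planarity.

\paragraph{Challenge 2: The vertices that a sample misses.}
We measure what remains to be done by its fractional cost. Draw $k$ independent
samples from an optimal fractional cover of cost $L$, and buy all but the first
two. A vertex that we have missed lies in both of the first two samples with
constant probability. The exchange inequality provides $\binom k2$ covers, one
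for each pair of samples, of expected total weight $O(kL)$. By symmetry the
cover for the first pair has expected weight $O(L/k)$. Averaging it over the
first two samples, and scaling by a constant, gives a fractional cover of
everything we have missed. So we have paid $O(kL)$ and reduced the fractional
cost to $O(L/k)$. For a large constant $k$ the payments form a geometric series.

\section{Terminology and Fractional Covers}

Let $d$ be the shortest-path distance in $G$. A \emph{ball} $B$ has a center
$c_B\in V(G)$ and a radius $r_B\ge 0$, and consists of the vertices $u$ with
$d(c_B,u)\le r_B$. We fix a family $\cR$ of $m$ balls with weights $w(B)>0$;
the radii need not be equal. (Balls of weight zero can be bought in advance.)
All numerical input is rational. For a subfamily $\cS\subseteq\cR$ we write
$w(\cS)$ for its total weight and $\cov(\cS)$ for the union of its balls.

For $U\subseteq\cov(\cR)$, let $\opt(U)$ be the least weight of a subfamily
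that covers $U$, and let
\[
  \lp(U)=\min\Bigl\{\sum_{B\in\cR} w(B)\,x_B \;:\; x\ge 0,\quad
  \sum_{B\ni u}x_B\ge 1\text{ for all }u\in U\Bigr\}.
\]
Then $\lp(U)\le\opt(U)$, and $\lp(U)=0$ exactly when $U$ is empty.

\begin{observation}\label{obs:average}
If a random subfamily $\cY\subseteq\cR$ covers each vertex of $U$ with
probability at least $p>0$, then $\lp(U)\le \E[w(\cY)]/p$.
\end{observation}
\begin{proof}
By the union bound, $x_B=\Pr[B\in\cY]/p$ is feasible. Its cost is
$\E[w(\cY)]/p$.
\end{proof}

Section~\ref{sec:exchange} proves the following deterministic inequality.

\begin{theorem}[Exchange]\label{thm:exchange}
Let $G$ be planar, and let $\cT_1,\dots,\cT_k\subseteq\cR$ be subfamilies, not
necessarily disjoint or distinct. For $i<j$, let $X_{ij}$ be the set of
vertices covered by $\cT_i$ and by $\cT_j$ but by no $\cT_h$ with
$h\notin\{i,j\}$. Then
\[
  \sum_{i<j}\opt(X_{ij})\;\le\;3\sum_{i=1}^k w(\cT_i).
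\]
\end{theorem}

Section~\ref{sec:halving} applies it to random subfamilies.

\begin{theorem}[Halving]\label{thm:halving}
Let $G$ be planar and let $U\subseteq\cov(\cR)$ be nonempty. In polynomial time
one can compute a list of at most $16m^2$ subfamilies of $\cR$ such that the
union $\cS$ of $107$ independent, uniformly random entries satisfies
\[
  \E[w(\cS)]\le 107\,\lp(U)
  \qquad\text{and}\qquad
  \E\bigl[\lp(U\setminus\cov(\cS))\bigr]\le\tfrac12\,\lp(U).
\]
\end{theorem}

Section~\ref{sec:main} obtains Theorem~\ref{thm:main} by repeating this step.

\subsection{Applications}

We prove Theorem~\ref{thm:main} for arbitrary balls and an arbitrary set of
vertices to be covered, which is the generality obtained in~\cite{BC}.
Appendix~\ref{sec:minor} changes the parameters to get ratio $8\kappa+\e$
whenever all minors of $G$ have at most $\kappa$ times as many edges as
vertices. This is $24+\e$ for planar graphs. By a theorem of
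Mader~\cite{Mader}, such a constant $\kappa$ exists for every class that
excludes a fixed minor.

\subsection{Related Work on Supports and Rounding}

The support in Lemma~\ref{lem:support} is that of Browne and Chang~\cite{BC};
Voronoi cells had been contracted earlier to analyze local
search~\cite{CKM,Le}. Covering a point by an edge between two solutions is the
locality condition of Mustafa and Ray~\cite{MR}. Chiba and Nishizeki~\cite{CN}
bound sums of minima over the edges of a sparse graph. Our symmetry argument is
a relative of the sampling arguments of Haussler and Welzl~\cite{HW} and of
Clarkson and Shor~\cite{CS}, and Lemma~\ref{lem:list} is a standard use of
pairwise independence~\cite{CW,Luby}.

The shortest earlier route to Theorem~\ref{thm:main} that we know of combines
the support with a theorem of Ackerman, Keszegh, and P\'alv\"olgyi~\cite{AKP}.
They show, using VC-dimension, that a hypergraph with hereditarily sparse
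Delaunay graphs has few small hyperedges. This can replace the topological part
of~\cite{BC}, but the rounding is still done by quasi-uniform sampling. Banik,
Raman, and Ray~\cite{BRR} take this route for regions with bounded piercing.
Zhou, Cao, and Zhang~\cite{ZCZ} use sparse Delaunay graphs directly, including
those of balls in minor-free graphs, to get a logarithmic ratio for unweighted
online hitting set.

Closest in spirit is a recent note of P\'alv\"olgyi~\cite{Pal}, which bounds
the weighted integrality gap of hypergraphs under a hereditary
$2$-colorability condition. It too compares the fractional cost of what a
sample misses with that of the whole instance. The proof passes to a
subinstance of maximum gap, groups the costs by powers of two, and combines
duality with exponential moments and a union bound over colorings. A version
for more colors, which would apply to planar supports, is stated there without
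details, and no algorithm is given. What we add is Theorem~\ref{thm:exchange}
and its use on independent samples, which reduce that comparison to linearity
of expectation and make it algorithmic.

\section{Existence of Cheap Pairwise Covers}\label{sec:exchange}

We first build the support. Let $\cQ$ be a list of balls, in which repeated
balls count as different entries. Put $\delta_B(u)=d(c_B,u)-r_B$, so that
$u\in B$ exactly when $\delta_B(u)\le0$. Say that $A$ \emph{beats} $B$ at $u$
if $\delta_A(u)<\delta_B(u)$, or if the two are equal and $A$ comes earlier in
the list. The \emph{owner} of a vertex $u\in\cov(\cQ)$ is the ball that beats
all others at $u$; it contains $u$. The \emph{Voronoi cell} $F_B$ is the set of
vertices owned by $B$.

Suppose that $u\in B$ and that $z$ lies on a shortest path from $c_B$ to $u$.
Then $z\in B$, and for every ball $A$ we have
\[
  \delta_A(u)\le\delta_A(z)+d(z,u),
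  \qquad
  \delta_B(u)=\delta_B(z)+d(z,u).
\]
Hence a ball that beats $B$ at $z$ also beats $B$ at $u$. This has two
consequences:
\begin{itemize}
\item[(a)] if $B$ owns $u$, then $B$ owns $z$;
\item[(b)] the owner of $z$ contains $u$, since it either is $B$ or beats $B$
at $u$.
\end{itemize}

Take the subgraph of $G$ induced by $\cov(\cQ)$, and for each $B$ in $\cQ$
attach a new leaf $\ell_B$ to $c_B$. The sets $F_B\cup\{\ell_B\}$ partition the
vertices of this graph. Each of them is connected, because by (a) a nonempty
cell $F_B$ contains a path from $c_B$ to each of its vertices. Contract each
set to a node named $B$, discard loops and parallel edges, and call the result
$H$. If $G$ is planar, then so is $H$.

\begin{lemma}\label{lem:support}
For every $u\in\cov(\cQ)$, the balls of $\cQ$ that contain $u$ induce a
connected subgraph of~$H$.
\end{lemma}
\begin{proof}
Let $B$ contain $u$. Walk from $\ell_B$ to $c_B$, and then along a shortest
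path to $u$. After the contraction this is a walk in $H$ from $B$ to the owner
of $u$. By (b), every ball on it contains $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
Let $\cQ$ be the concatenation of $\cT_1,\dots,\cT_k$, and give color $i$ to
the entries that come from $\cT_i$. Build $H$ as above. For each edge of $H$
whose ends have colors $i<j$, put the lighter end into a family $\cY_{ij}$,
breaking ties arbitrarily.

Let $u\in X_{ij}$. The balls that contain $u$ induce a connected subgraph of
$H$, in which both colors $i$ and $j$ occur and no other color does. Some edge
of this subgraph therefore joins color $i$ to color $j$. Both of its ends
contain $u$, and one of them is in $\cY_{ij}$. Thus $\cY_{ij}$ covers $X_{ij}$.

For $\tau\ge0$, let $H_\tau$ be the subgraph of $H$ induced by the balls of
weight greater than $\tau$. It is simple and planar, so
\begin{align*}
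  \sum_{i<j}\opt(X_{ij})
  &\le\sum_{AB\in E(H)}\min\{w(A),w(B)\}
   =\int_0^\infty|E(H_\tau)|\,d\tau\\
  &\le 3\int_0^\infty|V(H_\tau)|\,d\tau
   =3\sum_{i=1}^k w(\cT_i).\qedhere
\end{align*}
\end{proof}

\section{Halving the Fractional Cost}\label{sec:halving}

\begin{proof}[Proof of Theorem~\ref{thm:halving}]
We use the list from Lemma~\ref{lem:list} below. A random entry has expected
weight at most $\lp(U)$ and covers each vertex of $U$ with probability at least
$1/3$. Let $k=109$, draw entries $\cT_1,\dots,\cT_k$ independently, and put
$\cS=\cT_3\cup\dots\cup\cT_k$. Then $\E[w(\cS)]\le107\,\lp(U)$.

Define $X_{ij}$ as in Theorem~\ref{thm:exchange}. Permuting the samples does
not change their joint distribution, so all $\binom k2$ variables
$\opt(X_{ij})$ have the same expectation. Theorem~\ref{thm:exchange} gives
\begin{equation}\label{eq:symmetry}
  \E[\opt(X_{12})]\;\le\;\frac{3k\,\lp(U)}{\binom k2}
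  \;=\;\frac{6}{k-1}\,\lp(U).
\end{equation}

Now fix $\cT_3,\dots,\cT_k$, and hence $\cS$, while $\cT_1$ and $\cT_2$ remain
random. A vertex of $U\setminus\cov(\cS)$ belongs to $X_{12}$ whenever both
$\cT_1$ and $\cT_2$ cover it, which happens with probability at least $1/9$.
Apply Observation~\ref{obs:average} with $\cY$ a lightest cover of $X_{12}$:
\begin{equation}\label{eq:residual}
  \lp(U\setminus\cov(\cS))\;\le\;
  9\,\E\bigl[\opt(X_{12})\bigm|\cT_3,\dots,\cT_k\bigr].
\end{equation}
Taking expectations and using~\eqref{eq:symmetry}, we get
$\E[\lp(U\setminus\cov(\cS))]\le\frac{54}{k-1}\lp(U)=\frac12\lp(U)$.
\end{proof}

\subsection{A Short List of Samples}

If a randomized algorithm is enough, one can form a sample by taking each ball
$B$ independently with probability $x_B$. We use only pairwise independence, so
that all outcomes can be listed.

\begin{lemma}\label{lem:list}
For nonempty $U\subseteq\cov(\cR)$, one can compute in polynomial time a list
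of at most $16m^2$ subfamilies of $\cR$ such that a uniformly random entry
$\cT$ satisfies $\E[w(\cT)]\le\lp(U)$, and $\Pr[u\in\cov(\cT)]\ge1/3$ for every
$u\in U$.
\end{lemma}
\begin{proof}
Compute an optimal solution $x$ for $\lp(U)$; optimality forces $x_B\le1$ for
all $B$. Number the balls $B_1,\dots,B_m$ and choose a prime $q\in(2m,4m]$. The
list has one entry for each pair $a,b\in\{0,\dots,q-1\}$, namely
\[
  \cT_{a,b}=\bigl\{B_s \;:\; (as+b)\bmod q<\lfloor q\,x_{B_s}\rfloor\bigr\}.
\]
For distinct $s,s'\in\{1,\dots,m\}$, the map $(a,b)\mapsto(as+b,\,as'+b)$ is a
bijection of $\mathbb{Z}_q^2$. So the events $B\in\cT$ are pairwise
independent, with probabilities $\lfloor qx_B\rfloor/q\in(x_B-1/q,\,x_B]$. In
particular $\E[w(\cT)]\le\lp(U)$.

Fix $u\in U$, and let $Z$ be the number of balls of $\cT$ that contain $u$. Its
mean $\mu$ is at least $1-m/q\ge1/2$, and pairwise independence gives
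$\E[Z^2]\le\mu+\mu^2$. By the Cauchy--Schwarz inequality,
\[
  \Pr[Z>0]\;\ge\;\frac{\mu^2}{\E[Z^2]}\;\ge\;\frac{\mu}{1+\mu}\;\ge\;\frac13.
  \qedhere
\]
\end{proof}

\section{Weighted $r$-Dominating Set: Proof of Theorem~\ref{thm:main}}
\label{sec:main}

\begin{theorem}\label{thm:cover}
Given a family $\cR$ of weighted balls in a planar graph and a set
$U_0\subseteq\cov(\cR)$, a deterministic polynomial-time algorithm finds a
subfamily that covers $U_0$ and has weight at most $216\,\lp(U_0)$.
\end{theorem}
\begin{proof}
Start with $U=U_0$, and repeat the following while $U$ is nonempty. Compute the
list of Theorem~\ref{thm:halving}. Try all unions $\cS$ of $107$ entries, with
repetitions allowed, until one satisfies
\begin{equation}\label{eq:accept}
  w(\cS)+216\,\lp(U\setminus\cov(\cS))\;<\;216\,\lp(U).
\end{equation}
Buy the balls of $\cS$ and replace $U$ by $U\setminus\cov(\cS)$.

Such a union exists: by Theorem~\ref{thm:halving}, the left side
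of~\eqref{eq:accept} has mean at most $(107+108)\,\lp(U)=215\,\lp(U)$, and
$\lp(U)>0$. Inequality~\eqref{eq:accept} forces $U$ to shrink, so there are at
most $|U_0|$ rounds. Each round solves polynomially many linear programs, all
with $0/1$ constraints and objective $w$. Finally, \eqref{eq:accept} says that
a round costs less than $216$ times the decrease in $\lp(U)$. These decreases
add up to $\lp(U_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cR$ have one ball of radius $r$ for each vertex $v$, with center $v$ and
weight $w(v)$. A subfamily covers $V(G)$ exactly when its centers form an
$r$-dominating set. Apply Theorem~\ref{thm:cover} with $U_0=V(G)$, and use
$\lp(U_0)\le\opt(U_0)$.
\end{proof}

\noindent\textit{Remark.}
Trying all unions makes the exponent of the running time large. If random
choices are allowed, the enumeration is unnecessary. By Markov's inequality a
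random union satisfies~\eqref{eq:accept} with probability at least $1/216$.
Drawing unions until one does gives the same guarantee on every run, and solves
$O(|U_0|)$ linear programs in expectation.

\appendix

\section{Minor-Free Graphs and a Smaller Constant}\label{sec:minor}

Theorem~\ref{thm:main} does not depend on this appendix. Here we rerun the
proof with a larger number of thinner samples.

\begin{theorem}\label{thm:minor}
Fix an integer $\kappa\ge1$ and a number $\e>0$. Theorem~\ref{thm:cover} holds,
with $8\kappa+\e$ in place of $216$, for every graph $G$ whose simple minors
all have at most $\kappa$ times as many edges as vertices. Consequently
$\opt(U)\le8\kappa\,\lp(U)$ in such graphs.
\end{theorem}
\begin{proof}
In the graph $H$ of Section~\ref{sec:exchange}, a ball with an empty Voronoi
cell has degree one, and the other balls induce a minor of $G$. So every
subgraph of $H$ has at most $\kappa$ times as many edges as nodes, and
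Theorem~\ref{thm:exchange} holds with $\kappa$ in place of $3$.

Let $k>4\kappa+1$ be a constant and put $t=4\kappa/(k-1)<1$. In
Lemma~\ref{lem:list}, replace $x$ by $tx$ and choose a prime $q\ge m/t^2$ with
$q=O(m/t^2)$. A random entry now has expected weight at most $t\,\lp(U)$. The
mean $\mu$ is at least $t-t^2$, so each vertex of $U$ is covered with
probability at least $p=t(1-t)/(1+t)$.

Let $\cS$ be the union of $k-2$ independent entries. Then
$\E[w(\cS)]\le(k-2)\,t\,\lp(U)<4\kappa\,\lp(U)$, and the arguments
for~\eqref{eq:symmetry} and~\eqref{eq:residual} give
\[
  \E\bigl[\lp(U\setminus\cov(\cS))\bigr]
  \;\le\;\frac1{p^2}\cdot\frac{2\kappa t}{k-1}\,\lp(U)
  \;=\;\rho\,\lp(U),
  \qquad\text{where }\rho=\frac12\Bigl(\frac{1+t}{1-t}\Bigr)^2 .
\]
For large $k$ we have $\rho<1$. Put $\alpha=4\kappa/(1-\rho)$, so that
$4\kappa+\alpha\rho=\alpha$. Some union then satisfies~\eqref{eq:accept} with
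$\alpha$ in place of $216$, and the algorithm of Theorem~\ref{thm:cover} finds
a cover of weight at most $\alpha\,\lp(U_0)$. As $k\to\infty$, we have
$\rho\to1/2$ and $\alpha\to8\kappa$.
\end{proof}

\end{document}
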